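\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\title{A characterisation of Nielsen zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sel}{\mathcal{S}}
\newcommand{\om}{\omega}
\newcommand{\p}{\varphi}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SLZ}[1]{\mathrm{SL}_{#1}(\Z)}
\newcommand{\stepb}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\stepi}[1]{\medskip\noindent\textit{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
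\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
The Nielsen numbers $N(f^n)$ of the iterates of a map have so far been understood only for special classes of maps, such as surface homeomorphisms and self-maps of infra-solvmanifolds. In this paper, we determine all sequences $N(f),N(f^2),\dots$ which occur for self-maps of compact polyhedra. They are the sequences which grow at most exponentially, are computable from above, and satisfy one arithmetic condition on the positions of the values $0$ and $1$. Moreover, each of them is realised by a diffeomorphism of a closed aspherical $5$-manifold, and dimension $4$ suffices if the values $0$ and $1$ do not occur. This describes all Nielsen zeta functions. In particular, in answer to a question of Fel'shtyn, they can be transcendental or have a natural boundary.
\end{abstract}
\maketitle

\section{Introduction}

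Let $f:X\to X$ be a self-map of a compact connected polyhedron. The Lefschetz numbers $L(f^n)$ give an algebraic count of the periodic points of $f$, and it is well understood which sequences arise in this way: they are the sequences $\Tr(A^n)-\Tr(B^n)$ with $A$ and $B$ integral matrices (see \cite{bgw} for a survey). In particular, the Lefschetz zeta function $\exp\sum L(f^n)z^n/n$ is always rational.

For estimating how many periodic points there are, the relevant invariant is the Nielsen number $N(f^n)$, the number of essential fixed point classes of $f^n$. On manifolds it is sharp:

\begin{theorem}[Wecken \cite{wecken}]\label{wecken}
If $f$ is a self-map of a closed manifold of dimension at least $3$, then $N(f)$ is the minimal number of fixed points of a map homotopic to $f$.
\end{theorem}

Fel'shtyn collected these numbers in the \emph{Nielsen zeta function}
\[ N_f(z)=\exp\Big(\sum_{n=1}^\infty \frac{N(f^n)}{n}z^n\Big),\]
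which has a positive radius of convergence \cite{pf}. He asked when this function is rational and whether it is algebraic. He also pointed out that in all known cases it is the exponential of a polynomial times a root of a rational function, and suggested that this may be a general pattern \cite[Introduction]{felmem}.

These questions have been studied for one class of maps at a time. Some power of $N_f(z)$ is rational for periodic maps and for surface homeomorphisms \cite{pf}, and for orientation preserving homeomorphisms of many $3$-manifolds \cite{fel3}. A second line of work starts from the relation $N(f)=|L(f)|$, proved by Anosov for nilmanifolds \cite{anosov} and by Keppelmann and McCord for $\mathcal{NR}$-solvmanifolds \cite{km}. It led to the averaging formulas of J.B.~Lee and K.B.~Lee \cite{ll} and of Dekimpe and Van den Bussche \cite{dv}. The latter computes $N(f)$ on any infra-solvmanifold from the morphism $f_\ast$ induced on the fundamental group. With these formulas, $N_f(z)$ was shown to be rational on infra-nilmanifolds by Dekimpe and Dugardein \cite{dd}, on infra-solvmanifolds of type (R) by Fel'shtyn and Lee \cite{fl}, and recently on all infra-solvmanifolds by Tertooy \cite{tertooy}. Since $f_\ast$ determines $N(f)$ on every aspherical manifold, one could hope for similar results on all closed aspherical manifolds.

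In this paper, we determine exactly which sequences of Nielsen numbers exist, and we show that all of them already occur on closed aspherical manifolds. Recall that a set is \emph{recursively enumerable} if some algorithm lists its elements.

\begin{theorem}\label{main}
For a sequence $(a_n)_{n\geq1}$ of nonnegative integers, the following are equivalent.
\begin{enumerate}
\item There is a self-map $f$ of a compact connected polyhedron with $N(f^n)=a_n$ for all $n$.
\item There is a diffeomorphism $f$ of a closed aspherical $5$-manifold with $N(f^n)=a_n$ for all $n$.
\item The sequence satisfies these three conditions:
\begin{itemize}
\item[(A)] there is a constant $C$ with $a_n\leq C^n$ for all $n$;
\item[(B)] the set $\{(n,i)\mid a_n\leq i\}$ is recursively enumerable;
\item[(C)] there is an integer $d\geq 1$ such that, whenever $a_m=1$, only finitely many $n$ with $\gcd(n,d)=\gcd(m,d)$ have $a_n=0$.
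\end{itemize}
\end{enumerate}
If these hold and $a_n\geq 2$ for all $n$, then the sequence is also realised by a diffeomorphism of a closed aspherical $4$-manifold.
\end{theorem}

Every computable sequence satisfies (B), and (C) is automatic if one of the values $0$ and $1$ is omitted. For instance, there is a diffeomorphism of a closed aspherical $4$-manifold for which $N(f^n)$ is the $n$-th prime. In Section~\ref{conseq} we deduce that on such manifolds $N_f(z)$ can be transcendental or have a natural boundary, and that no algorithm computes $N(f)$ from $f_\ast$. In this sense the averaging formula has no counterpart for general aspherical manifolds. We also determine all exponential growth rates of Nielsen numbers.

The necessity of the three conditions is proved in Section~\ref{nec}; condition (A) is the known positivity of the radius of convergence. For the converse, we start from Anosov flows on solvmanifolds $T$, which have exponentially many closed orbits. In Section~\ref{formula}, we associate to an aspherical complex $Y\supseteq T$ a diffeomorphism whose fixed point classes are these orbits, taken up to free homotopy in $Y$. In Section~\ref{real}, we choose $Y$ so that precisely the right orbits become homotopic.

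This last step needs an embedding theorem of Higman type which controls asphericity and conjugacy at the same time. Olshanskii and Sapir \cite{os} constructed Higman embeddings which preserve conjugacy. Sapir \cite{sapir} constructed one which preserves asphericity, and combined it with the reflection trick of Davis to obtain aspherical $4$-manifolds, as we will do too. Neither theorem gives both properties, so we prove the version we need (Lemma~\ref{fusion}) directly in the Appendix.

\section{Aspherical manifolds}

A connected complex is \emph{aspherical} if its universal cover is contractible. The fundamental group of a finite aspherical complex is torsion free. All manifolds in this paper are smooth and compact. We recall two ways of producing aspherical spaces.

\subsection{Graphs of groups}
We use the following standard facts about a connected, possibly infinite, graph of groups with fundamental group $G$; see \cite{serre} and \cite[Theorem~1B.11]{hatcher}.
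\begin{itemize}
\item[(G1)] The vertex groups embed in $G$. A graph of aspherical spaces with $\pi_1$-injective attaching maps is aspherical.
\item[(G2)] Two elements of vertex groups are conjugate in $G$ if and only if they are related by finitely many moves of two kinds: conjugating inside a vertex group, and replacing the image of an element of an edge group at one end of the edge by its image at the other end.
\item[(G3)] Take a connected subgraph, keep its edge groups, and replace its vertex groups by subgroups which contain the images of these edge groups. The fundamental group $H$ of the result embeds in $G$, and the Bass--Serre tree of $H$ embeds equivariantly in that of $G$.
\end{itemize}
Here (G2) holds because the fixed set of an automorphism of a tree is connected, and (G3) holds because reduced words remain reduced.

\subsection{The reflection trick}

\begin{lemma}\label{davis}
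Let $W$ be an aspherical manifold with $\partial W=T\sqcup\partial_1W$, where $\partial_1W\neq\emptyset$ and $\chi(T)=0$. Then there is an aspherical manifold $V$ which is a union of $b$ copies of $W$, with $b\geq 4$ even, such that
\begin{enumerate}
\item $\partial V$ is the disjoint union of the $b$ copies of $T$;
\item there is a map $V\to W$ which is the identity on each copy of $W$;
\item $\chi(V)=0$ if $\dim W$ is odd, and $\chi(V)>0$ if $\dim W=4$.
\end{enumerate}
Here we assume $\dim W\geq 4$.
\end{lemma}

\begin{proof}
We apply the construction of Davis (\cite[Sections 15 and 17]{davis}, \cite[Section~11.1]{davisbook}) along $\partial_1W$. Choose a smooth triangulation of $\partial_1W$ which is a barycentric subdivision, and hence a flag complex. Let $J$ be its vertex set, and let $W_j\subseteq \partial_1W$ be the cell dual to $j\in J$. In $(\Z/2)^J\times W$, glue two copies of $W$ along $W_j$ whenever their labels differ exactly in the $j$-th coordinate. The result is a connected smoothable manifold $V$ satisfying (1) and (2), with $b=2^{\#J}$.

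The components of $T$ play no role in Davis's proof of asphericity. Indeed, $V$ is covered by the analogous space in which $(\Z/2)^J$ is replaced by the right-angled Coxeter group of the triangulation. If the copies of $W$ in this cover are ordered by word length, each one meets the union of its predecessors in a contractible set. So the cover is homotopy equivalent to a wedge of copies of $W$.

In odd dimensions, $\chi(V)=\chi(\partial V)/2=0$. In dimension $4$, let $\nu_i$ be the number of $i$-simplices of $\partial_1W$. Then $\nu_2=2\nu_3$ and $\nu_1=\nu_0+\nu_3$. The cell dual to an $i$-simplex is shared by $2^{i+1}$ copies of $W$, so
\[ \frac{\chi(V)}{b}=\chi(W)-\frac{\nu_0}2+\frac{\nu_1}4-\frac{\nu_2}8+\frac{\nu_3}{16}=\chi(W)+\frac{\nu_3-4\nu_0}{16}.\]
Barycentric subdivision replaces $(\nu_0,\nu_3)$ by $(2\nu_0+4\nu_3,24\nu_3)$. Under repeated subdivision, $\nu_3\to\infty$ and $\nu_0/\nu_3\to 2/11<1/4$. Hence $\chi(V)>0$ for a sufficiently fine triangulation.
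\end{proof}

\section{Nielsen theory}

We collect the facts that we need, referring to \cite{brown, jiang} for details.

Let $f$ be a self-map of a compact connected polyhedron $X$. Two fixed points lie in the same \emph{fixed point class} if they are joined by a path $c$ with $f\circ c\simeq c$ relative to the end points. Each class has an integer \emph{index}, and these indices add up to $L(f)$. The Nielsen number $N(f)$ counts the classes of nonzero index, and is a homotopy invariant. In particular,
\begin{equation}\label{zeroone}
N(f)=0\ \Longrightarrow\ L(f)=0,\qquad N(f)=1\ \Longrightarrow\ L(f)\neq0 .
\end{equation}
We will use the additivity, homotopy, product and commutativity properties of the index.

There is also an algebraic description. Suppose that $f$ is cellular, and fix a lift $\tilde f$ to the universal cover. Let $\Pi$ be the covering group and define $\p=f_\ast:\Pi\to\Pi$ by $\tilde f\alpha=\p(\alpha)\tilde f$. Choosing one lift of each cell, we can write the action of $\tilde f$ on cellular $q$-chains as a matrix $F_q$ over $\Z\Pi$. Then $\tilde f^n$ acts by the matrix $\p^{n-1}(F_q)\cdots\p(F_q)F_q$. Write $\alpha\sim_n\beta$ if $\beta=\p^n(\gamma)\alpha\gamma^{-1}$ for some $\gamma\in\Pi$.

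\begin{theorem}[Reidemeister, Wecken; see \cite{husseini}]\label{trace}
The number $N(f^n)$ equals the number of nonzero coefficients of the image of
\[ \sum_q(-1)^q\,\Tr\big(\p^{n-1}(F_q)\cdots\p(F_q)F_q\big)\in\Z\Pi\]
in the free abelian group on $\Pi/\!\sim_n$.
\end{theorem}

\section{Three necessary conditions}\label{nec}

In this section, we prove the implication (1)$\Rightarrow$(3) of Theorem~\ref{main}. We use the Skolem--Mahler--Lech theorem \cite{lech}: a complex linear recurrence sequence with infinitely many zeros vanishes on an infinite arithmetic progression.

\begin{prop}\label{necessary}
For every self-map $f$ of a compact connected polyhedron, the sequence $N(f^n)$ satisfies {\rm (A)}, {\rm (B)} and {\rm (C)}.
\end{prop}

\begin{proof}
Fix a finite presentation of $\Pi$. Express the $\p$-images of the generators as words, and the entries of the $F_q$ as signed sums of words. Let $C$ be the total number of terms in these sums. Expanding the trace in Theorem~\ref{trace} gives a list of at most $C^n$ signed words, which can be computed from $n$. The relation $\sim_n$ divides this list into blocks, and $N(f^n)$ is the number of blocks in which the signs have nonzero sum. This proves (A).

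Since $\Pi$ is finitely presented, we can enumerate all true equations $\beta=\p^n(\gamma)\alpha\gamma^{-1}$ between words. Start from the partition of the list into singletons, and merge two blocks whenever such an equation links them. Merging two blocks never increases the number of blocks with nonzero sum, and after finitely many steps we arrive at the partition defined by $\sim_n$. So, uniformly in $n$, we compute upper bounds for $N(f^n)$ which eventually equal $N(f^n)$. This proves (B).

For (C), write $L(f^n)=\sum_i m_i\lambda_i^n$ with integers $m_i$ and nonzero complex numbers $\lambda_i$. Choose $d$ such that every root of unity of the form $\lambda_i/\lambda_j$ is a $d$-th root of unity. Grouping terms, we get
\[ L(f^n)=\sum_j c_j(n)\mu_j^n,\]
where no quotient of two different $\mu_j$ is a root of unity, and each $c_j$ is an integral combination of functions $n\mapsto\zeta^n$ with $\zeta^d=1$.

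Suppose that $N(f^m)=1$. By \eqref{zeroone}, some $c_j(m)$ is nonzero. If $\gcd(n,d)=\gcd(m,d)$, then $n\equiv um \pmod d$ for a unit $u$ modulo $d$. So $c_j(n)$ is a Galois conjugate of $c_j(m)$, and it is nonzero as well. Now assume that $N(f^n)=0$, and hence $L(f^n)=0$, for infinitely many such $n$. Then the Lefschetz numbers vanish on a progression $n_0,n_0+q,n_0+2q,\dots$ with $d\mid q$ and $\gcd(n_0,d)=\gcd(m,d)$. As the numbers $\mu_j^q$ are distinct, a Vandermonde determinant shows that all $c_j(n_0)$ are zero. This is a contradiction.
\end{proof}

\section{A formula for Nielsen numbers on aspherical manifolds}\label{formula}

The goal of this section is to construct diffeomorphisms of closed aspherical manifolds whose Nielsen numbers count closed orbits of a flow up to free homotopy in a given complex. Throughout, $k$ is $2$ or $3$.

\subsection{Suspension flows on solvmanifolds}

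Let $A\in\SLZ k$ be hyperbolic, that is, without eigenvalues of modulus $1$, and let $e\geq 1$. Consider the orientable solvmanifold
\[ T(A,e)=\big(\R^k/\Z^k\times\R\big)\big/\big((x,s+e)\sim(A^ex,s)\big).\]
It carries the flow $\psi_\tau[x,s]=[x,s+\tau]$ and the fibration $p:T(A,e)\to\R/\Z$ given by $p[x,s]=s$. The fibre $p^{-1}(0)$ consists of $e$ tori, which $\psi_1$ permutes cyclically. If $e\mid n$, then $\psi_n$ acts on each of them as $A^n$.

By a \emph{suspension} we mean a finite disjoint union $T$ of such manifolds, all with the same $k$. The \emph{degree} of a loop in $T$ is the degree of its image under $p$. Every closed orbit $O$ has an integral least period $\ell(O)$, and meets each fibre of $p$ in $\ell(O)$ points. Let $\OO_n$ be the finite set of closed orbits with $\ell(O)\mid n$. For $O\in\OO_n$, let $\gamma_{O,n}$ be the loop that follows $O$ for time $n$. If $O$ lies in the component $T(A,e)$, we give it the \emph{weight}
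\[ \iota_n(O)=\ell(O)\,\sgn\det(I-A^n).\]
The weight of a subset of $\OO_n$ is the sum of the weights of its elements, and $L_n(T)$ denotes the weight of $\OO_n$ itself. Since $A^n$ has $|\det(I-A^n)|$ fixed points on the torus,
\begin{equation}\label{Ln}
L_n(T(A,e))=\begin{cases} e\det(I-A^n)&\text{if } e\mid n,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

The next lemma is a special case of the familiar link between periodic orbits and conjugacy classes in a mapping torus (see \cite{jiang96}).

\begin{lemma}\label{orbits}
For $n\geq1$, the assignment $O\mapsto\gamma_{O,n}$ is a bijection from $\OO_n$ to the set of free homotopy classes of loops of degree $n$ in $T$. If $\ell(O)=n$, then $\gamma_{O,n}$ is not a proper power.
\end{lemma}

\begin{proof}
We may assume that $T=T(A,e)$ and $n=em$. The group $\pi_1(T)=\Z^k\rtimes\langle t\rangle$ acts on $\R^k\times\R$, with $t(x,s)=(A^{-e}x,s+e)$. Its elements of degree $n$ are the $vt^m$ with $v\in\Z^k$, and their conjugacy classes correspond to the $A^e$-orbits in $\Z^k/(I-A^{-n})\Z^k$. The elements of $\OO_n$ correspond to the $A^e$-orbits in $\fix(A^n)\subseteq\R^k/\Z^k$. The loop through $x\in\fix(A^n)$ represents $vt^m$ with $v=(I-A^{-n})x$, and $x\mapsto v$ is an equivariant bijection between these two finite sets.

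If $\gamma_{O,n}$ represents $\delta^j$ with $j\geq2$, then $\delta$ is represented by some $\gamma_{O',n/j}$. Hence $\gamma_{O',n}$ and $\gamma_{O,n}$ are freely homotopic, so $O=O'$ and $\ell(O)<n$.
\end{proof}

A closed orbit is specified by a component of $T$ and a finite set of rational points. With this encoding, the bijection above is computable.

\subsection{The formula}

\begin{definition}
A \emph{filling} of a suspension $T$ is a connected aspherical complex $Y$, obtained from $T$ by attaching finitely many $1$-cells and $2$-cells, in which every component of $T$ is $\pi_1$-injective. Two orbits $O,O'\in\OO_n$ lie in the same \emph{$Y$-class} if $\gamma_{O,n}$ and $\gamma_{O',n}$ are freely homotopic in $Y$.
\end{definition}

\begin{theorem}\label{form}
Let $Y$ be a filling of a suspension $T$. There is a diffeomorphism $f$ of a closed aspherical manifold $M$ of dimension $k+2$ such that, for all $n\geq 1$,
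\[ N(f^n)=\varepsilon+\#\{\text{$Y$-classes in $\OO_n$ of nonzero weight}\},\]
where $\varepsilon=1$ if $k=2$ and $\varepsilon=0$ if $k=3$.
\end{theorem}

\begin{proof}
We construct $M$ and $f$, and then determine the indices and the classes.

\stepb{Step 1.} The manifold.

\medskip
Attach to the upper boundary of $T\times[0,1]$ one $1$-handle for each new $1$-cell of $Y$, keeping the manifold orientable. The new upper boundary has dimension $k+1\geq 3$ and carries the whole fundamental group. So the attaching maps of the new $2$-cells can be represented by disjoint embedded circles in it, and these have trivial normal bundles. Attaching $2$-handles gives a manifold $W$ with $\partial W=T\sqcup\partial_1W$ which is homotopy equivalent to $Y$ relative to $T$. Let $V$ and $b$ be given by Lemma~\ref{davis}. By part (2) of that lemma, the boundary components of $V$ are $\pi_1$-injective.

Let $\Sigma$ be a sphere with $b$ holes, so $\chi(\Sigma)<0$. As $b$ is even, there is a smooth map $\theta:\Sigma\to\R/\Z$ which is a diffeomorphism on each boundary circle, of degree $1$ on half of them and $-1$ on the others. We take $\theta$ constant along the lines of a collar of $\partial\Sigma$. Put
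\[ E=\{(\sigma,y)\in\Sigma\times T\mid \theta(\sigma)=p(y)\},\qquad h:E\to E:(\sigma,y)\mapsto(\sigma,\psi_1y).\]
Each component of $E$ is a torus bundle over a finite cover of $\Sigma$. It is therefore aspherical, with $\pi_1$-injective boundary components. The projection $(\sigma,y)\mapsto y$ identifies $\partial E$ with $b$ copies of $T$, and thus with $\partial V$. By (G1),
\[ M=E\ \cup\ (\partial E\times[0,1])\ \cup\ V\]
is a closed connected aspherical manifold. Here $E$ is attached at level $0$ and $V$ at level $1$.

\stepb{Step 2.} The diffeomorphism.

\medskip
Choose a smooth function $\beta:[0,1]\to\R$ which equals $1$ near $0$, equals $0$ near $1$, and is irrational at $\frac12$. Choose a diffeomorphism $\kappa$ of $[0,1]$, infinitely tangent to the identity at $0$ and $1$, with $\kappa(\tau)<\tau$ on $(0,\frac12)$ and $\kappa(\tau)>\tau$ on $(\frac12,1)$. Let $f$ be $h$ on $E$, the identity on $V$, and
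\[ f(y,\tau)=(\psi_{\beta(\tau)}y,\kappa(\tau))\quad\text{on }\partial E\times[0,1].\]
This is a diffeomorphism of $M$. We have $f^n(y,\tau)=(\psi_{\beta_n(\tau)}y,\kappa^n(\tau))$, where $\beta_n=\sum_{i=0}^{n-1}\beta\circ\kappa^i$. Note that $\beta_n(0)=n$ and $\beta_n(1)=0$.

The only fixed point of $\kappa^n$ in $(0,1)$ is $\frac12$, and $\beta_n(\frac12)$ is irrational. Hence
\[ \fix(f^n)=V\sqcup\bigsqcup_{O\in\OO_n}E_O,\qquad\text{where } E_O=\{(\sigma,y)\in E\mid y\in O\}.\]
The set $E_O$ is an $\ell(O)$-fold cover of $\Sigma$. It is connected, because its part over one boundary circle of $\Sigma$ is the circle $O$.

\stepb{Step 3.} The indices.

\medskip
On the open set $E\cup(\partial E\times[0,\frac12))$, deform $\beta_n$ linearly to the constant $n$ and $\kappa^n$ linearly to the constant $0$. The fixed point set does not change during this homotopy, which ends with the retraction onto $E$ followed by $h^n$. By commutativity, $E_O$ has the same index for $f^n$ as for $h^n:E\to E$. The same argument on the other side shows that the index of $V$ is $L(\mathrm{id}_V)=\chi(V)$.

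Let $P=p^{-1}(0)$. Real lifts $\tilde\theta$ of $\theta$ on small open sets $U\subseteq\Sigma$ give local trivialisations $U\times P\to E:(\sigma,x)\mapsto(\sigma,\psi_{\tilde\theta(\sigma)}x)$. Their transition functions are locally constant, and in each of them $h^n=\mathrm{id}\times\psi_n$. Take a gradient flow on $\Sigma$ which points inwards along $\partial\Sigma$ and has finitely many zeros, and let $g$ be its time-$\delta$ map for a small $\delta>0$. Lifting this flow by means of the trivialisations deforms $h^n$ into a map which is locally $g\times\psi_n$. All fixed points stay in $\bigcup E_O$ during the deformation. The indices of $g$ add up to $\chi(\Sigma)$, and those of $\psi_n|_P$ on $O\cap P$ add up to $\iota_n(O)$. By the product property, $E_O$ has index $\chi(\Sigma)\,\iota_n(O)$.

\stepb{Step 4.} The fixed point classes.

\medskip
Extend the map $V\to W$ of Lemma~\ref{davis} to $r:M\to W$ by sending $(\sigma,y)\in E$ and $(y,\tau)\in\partial E\times[0,1]$ to $y\in T\subseteq W$. There is a homotopy from $r$ to $r\circ f^n$ which is stationary on $V$, follows the flow for time $n$ on $E$, and follows it for time $\beta_n(\tau)$ at level $\tau$. Under this homotopy, a fixed point of $f^n$ traces a loop in $W$. This loop is constant for points of $V$, and it is $\gamma_{O,n}$ for points of $E_O$.

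If two fixed points are joined by a path $c\simeq f^n\circ c$, then restricting the homotopy to $c$ shows that their loops are freely homotopic in $W$. No $\gamma_{O,n}$ is null-homotopic in $W$, so $V$ is a fixed point class on its own. Moreover, $E_O$ and $E_{O'}$ can lie in one class only if $O$ and $O'$ lie in one $Y$-class.

Conversely, suppose that $O$ and $O'$ lie in one $Y$-class. Work in one copy of $W\subseteq V$, and base $\gamma=\gamma_{O,n}$ and $\gamma'=\gamma_{O',n}$ at points $y$ and $y'$ of its boundary. There is a path $c$ from $y$ to $y'$ in $W$ with $\gamma c\simeq c\gamma'$. Let $\alpha(\tau)=(y,\tau)$ and $\alpha'(\tau)=(y',\tau)$. As $\beta_n$ runs from $n$ to $0$, we have $f^n\circ\alpha\simeq\alpha\gamma^{-1}$ and $f^n\circ\alpha'\simeq\alpha'\gamma'^{-1}$. Therefore
\[ f^n\circ(\alpha c\,\alpha'^{-1})\simeq\alpha\gamma^{-1}c\,\gamma'\alpha'^{-1}\simeq\alpha c\,\alpha'^{-1},\]
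so $E_O$ and $E_{O'}$ lie in one fixed point class.

We conclude that the nonempty fixed point classes of $f^n$ are $V$, of index $\chi(V)$, and one class for each $Y$-class, of index $\chi(\Sigma)$ times its weight. The formula now follows from Lemma~\ref{davis}(3).
\end{proof}

\section{Realising a given sequence}\label{real}

To apply Theorem~\ref{form}, we have to choose $T$ and $Y$.

\subsection{Finding a suitable filling}

For elements $t_1,\dots,t_r$ of a group and $m\in\Z^r$, write $t^m=t_1^{m_1}\cdots t_r^{m_r}$. The following lemma is the algebraic core of the paper. Its proof is given in the Appendix.

\begin{lemma}\label{fusion}
Let $Y_0$ be a finite aspherical complex with fundamental group $\Gamma$, and let $t_1,\dots,t_r\in\Gamma$. Let $\PP\subseteq\Z^r\times\Z^r$ be recursively enumerable, with $t^m\neq1\neq t^{m'}$ for all $(m,m')\in\PP$. Let $\approx$ be the smallest equivalence relation on $\Gamma$ which contains conjugacy and satisfies
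\[ (t^m)^j\approx(t^{m'})^j\quad\text{for all }(m,m')\in\PP\text{ and }j\in\Z.\]
Then one can attach finitely many $1$-cells and $2$-cells to $Y_0$ so that the resulting complex $Y$ is aspherical, $\Gamma$ embeds in $\pi_1(Y)$, and two elements $\gamma,\gamma'\in\Gamma$ are conjugate in $\pi_1(Y)$ if and only if $\gamma\approx\gamma'$.
\end{lemma}

\begin{prop}\label{select}
Let $T$ be a suspension. For each $n\geq1$, let $\Sel_n\subseteq\OO_n$ be a set of orbits of least period $n$, and suppose that $\{(n,O)\mid O\in\OO_n\setminus\Sel_n\}$ is recursively enumerable. Then $T$ has a filling $Y$ such that, for every $n$, each element of $\Sel_n$ forms a $Y$-class by itself and all other elements of $\OO_n$ lie in one $Y$-class.
\end{prop}

\begin{proof}
Join the components $T_i$ of $T$ by arcs, in the pattern of a tree. This gives an aspherical complex $Y_0$ whose fundamental group $\Gamma$ is the free product of the groups $\Gamma_i=\pi_1(T_i)\cong\Z^k\rtimes\Z$. Let $t_1,\dots,t_r$ list the $k+1$ standard generators of each $\Gamma_i$ in turn. Every element of $\Gamma_i$ is then uniquely of the form $t^m$ with $m$ supported in the $i$-th block.

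By Lemma~\ref{orbits}, an element of some $\Gamma_i$ of degree $n\geq 1$ determines an orbit $O\in\OO_n$. Call the element \emph{selected} if $O\in\Sel_n$ and \emph{unselected} otherwise. The exponents of the pairs of unselected elements of equal degree form a recursively enumerable set $\PP$. Lemma~\ref{fusion} yields a filling $Y$ for which $\OO_n\setminus\Sel_n$ lies in one $Y$-class.

It remains to see that the $\approx$-class of a selected element $\gamma\in\Gamma_i$ is just its conjugacy class in $\Gamma$. If not, $\gamma$ is conjugate in $\Gamma$ to $\delta^j$ for some unselected $\delta$ and some $j\in\Z$. As $\Gamma$ is a free product, $\delta\in\Gamma_i$ and the conjugation takes place in $\Gamma_i$. Comparing degrees gives $j\geq1$. But $j=1$ is impossible since $\delta$ is unselected, and $j\geq2$ is impossible by Lemma~\ref{orbits}.
\end{proof}

\subsection{Finding a suitable suspension}

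If $k=2$, let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. If $k=3$, let $A$ be the companion matrix of $x^3-x-1$. In both cases $A\in\SLZ k$ has one real eigenvalue $\lambda>1$, and its other eigenvalues have modulus less than $1$. Put $D(j)=\det(I-A^j)$. Then
\begin{equation}\label{asym}
\lim_{j\to\infty}D(j)/\lambda^j=-1\qquad\text{and}\qquad D(-j)=(-1)^kD(j).
\end{equation}

\begin{lemma}\label{many}
For every $C\geq1$, there is a positive power $B$ of $A$ such that both $T(B,1)$ and $T(B^{-1},1)$ have more than $C^n$ closed orbits of least period $n$, for all $n\geq1$.
\end{lemma}

\begin{proof}
Choose $c\geq1$ with $c^{-1}\lambda^j\leq|D(j)|\leq c\lambda^j$ for all $j\geq1$. Take $B=A^{2q}$, where $x=\lambda^q$ exceeds both $C$ and $2c^2$. Then $x^n>2nc^2$ for all $n$. The number of points of least period $n$ of $B^{\pm1}$ on the torus is therefore at least $c^{-1}x^{2n}-ncx^n>ncx^n>nC^n$.
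\end{proof}

\begin{lemma}\label{zeros}
Let $k=3$ and suppose that $(a_n)$ satisfies {\rm(C)}. There is a (possibly empty) suspension $T_0$ such that $L_n(T_0)=0$ whenever $a_n=0$, and $L_n(T_0)\neq0$ whenever $a_n=1$.
\end{lemma}

\begin{proof}
Take $d$ as in (C). Let $U$ be the set of all $n$ such that $\gcd(n,d)=\gcd(m,d)$ for some $m$ with $a_m=1$. Then $S=\{n\in U\mid a_n=0\}$ is finite. It suffices to arrange that $L_n(T_0)\neq0$ exactly for $n\in U\setminus S$.

Let $\mathcal V$ be the $\Q$-span of the sequences $n\mapsto D(jn)$, $j\geq1$. By \eqref{asym}, each nonzero element of $\mathcal V$ is asymptotic to $c\lambda^{jn}$ for some $c\neq0$ and $j\geq1$. For distinct $n_1,\dots,n_q$, the sequences $j\mapsto D(jn_i)$ have different growth rates, so they are linearly independent. Hence elements of $\mathcal V$ can take arbitrary rational values on any given finite set.

Choose a nonzero $u\in\mathcal V$ which vanishes on $S$. It has finitely many zeros, so we can choose $v\in\mathcal V$ which vanishes on $S$ and at no other zero of $u$. The quotients $v(n)/u(n)$ converge in $[-\infty,\infty]$, so they omit some rational number $\rho$. Then $v-\rho u$ vanishes exactly on $S$. Let $w(n)=\sum_jb_jD(jn)$ be a nonzero multiple of $v-\rho u$ with all $b_j\in\Z$.

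The indicator function $1_U(n)$ depends only on $\gcd(n,d)$. By M\"obius inversion, $1_U=\sum_{e\mid d}c_e1_{e\Z}$ with $c_e\in\Z$. Thus
\[ d\,1_U(n)\,w(n)=\sum_{e\mid d}\sum_j\Big(\frac de\,c_eb_j\Big)\,e\,1_{e\Z}(n)D(jn).\]
By \eqref{Ln} and \eqref{asym}, we have $\pm e\,1_{e\Z}(n)D(jn)=L_n(T(A^{\pm j},e))$. So the right-hand side equals $L_n(T_0)$ for a disjoint union $T_0$ of copies of the manifolds $T(A^{\pm j},e)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (2) implies (1), and (1) implies (3) by Proposition~\ref{necessary}. So assume (3), and take $C\geq1$ as in (A).

Let $k=3$. With $B$ and $T_0$ as in Lemmas \ref{many} and~\ref{zeros}, put
\[ T=T_0\sqcup T(B,1)\sqcup T(B^{-1},1).\]
By \eqref{asym}, $L_n(T)=L_n(T_0)$, and for each $n$ the orbits in the last two components have weights of opposite signs. Take the first of these two components in which $\iota_n(O)L_n(T)\leq0$. List its orbits of least period $n$ as $O_{n,1},O_{n,2},\dots$, in an order computable from $n$. This list has more than $a_n$ entries. Define
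\[ \Sel_n=\{O_{n,i}\mid 1\leq i<a_n\}.\]
An orbit in $\OO_n$ lies outside $\Sel_n$ if and only if it is not in the list or it equals $O_{n,i}$ with $a_n\leq i$. By (B), this condition is recursively enumerable. Let $Y$ be given by Proposition~\ref{select}, and $f$ by Theorem~\ref{form}.

Each element of $\Sel_n$ is a $Y$-class of nonzero weight. The only other $Y$-class has weight
\[ L_n(T)-\sum_{O\in\Sel_n}\iota_n(O).\]
By our choice of signs, this vanishes if and only if $L_n(T)=0$ and $\Sel_n=\emptyset$. There are three cases.
\begin{itemize}
\item If $a_n\geq2$, then $\#\Sel_n=a_n-1>0$, so $N(f^n)=(a_n-1)+1$.
\item If $a_n=1$, then $\Sel_n=\emptyset$ and $L_n(T)\neq0$, so $N(f^n)=1$.
\item If $a_n=0$, then $\Sel_n=\emptyset$ and $L_n(T)=0$, so $N(f^n)=0$.
\end{itemize}
This proves (2).

Finally, suppose that $a_n\geq2$ for all $n$. Let $k=2$ and $T=T(B,1)$, with $B$ as in Lemma~\ref{many}. Now all weights are negative. Let $\Sel_n$ consist of the first $a_n-2$ orbits of least period $n$. As before, Proposition~\ref{select} applies. It gives a filling $Y$ with exactly $a_n-1$ classes in $\OO_n$, all of nonzero weight. Theorem~\ref{form} then gives a diffeomorphism of a closed aspherical $4$-manifold with $N(f^n)=1+(a_n-1)$.
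\end{proof}

\begin{remark}
We leave open whether dimension $4$ also suffices for all sequences in Theorem~\ref{main} which contain a $0$ or a $1$.
\end{remark}

\section{Zeta functions, growth and computability}\label{conseq}

In terms of zeta functions, Theorem~\ref{main} reads as follows.

\begin{cor}
A power series is the Nielsen zeta function of a self-map of a compact connected polyhedron if and only if it equals $\exp\sum a_nz^n/n$ for nonnegative integers $a_n$ satisfying {\rm(A)}, {\rm(B)} and {\rm(C)}.
\end{cor}

\begin{example}
Each of the following occurs for a diffeomorphism of a closed aspherical $4$-manifold. None of them has the form suggested in \cite{felmem}.
\begin{itemize}
\item For $a_n=n+1$, we get the transcendental function
\[ N_f(z)=\frac1{1-z}\exp\Big(\frac z{1-z}\Big).\]
\item For $a_n=\binom{2n}n$, we get
\[ N_f(z)=\Big(\frac{1-\sqrt{1-4z}}{2z}\Big)^2.\]
This function is algebraic, but no power of it is rational, since its other branch has a pole at $0$.
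\item Let $a_n=3$ if $n$ is a power of $2$, and $a_n=2$ otherwise. Then
\[ z\frac{N_f'(z)}{N_f(z)}=\frac{2z}{1-z}+\sum_{j\geq0}z^{2^j},\]
so the unit circle is a natural boundary for $N_f(z)$.
\end{itemize}
\end{example}

\begin{cor}
Let $S$ be a set of positive integers. There is a diffeomorphism $f$ of a closed aspherical $5$-manifold with
\[ S=\{n\geq 1\mid f^n\text{ is homotopic to a map without fixed points}\}\]
if and only if $S$ is recursively enumerable. Moreover, there is a closed aspherical $4$-manifold on which no algorithm computes $N(f)$ from $f_\ast$, even for the iterates of a single diffeomorphism.
\end{cor}

\begin{proof}
By Theorem~\ref{wecken}, the displayed set is $\{n\mid N(f^n)=0\}$, which is recursively enumerable by (B). Conversely, apply Theorem~\ref{main} with $a_n=0$ for $n\in S$ and $a_n=2$ otherwise. For the last statement, let $S$ be recursively enumerable but undecidable, and take $a_n=2$ for $n\in S$ and $a_n=3$ otherwise.
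\end{proof}

The \emph{asymptotic Nielsen number} of $f$ is $N^\infty(f)=\max\{1,\limsup N(f^n)^{1/n}\}$. Its logarithm is a lower bound for the topological entropy (see \cite{jiang96}). A sequence $(q_i)$ of rational numbers is \emph{computable in the limit} if there is a computable double sequence $(q_{i,s})$ of rational numbers such that, for each $i$, we have $q_{i,s}=q_i$ for all large $s$.

\begin{cor}
A real number $x\geq1$ is the asymptotic Nielsen number of a self-map of a compact connected polyhedron if and only if it is the upper limit of a sequence of rational numbers which is computable in the limit. Every such number, for instance $\pi$, occurs for a diffeomorphism of a closed aspherical $4$-manifold.
\end{cor}

\begin{proof}
By (B), the sequence $N(f^n)$ is computable in the limit. Hence so is the sequence $\frac1n\lfloor n\max\{1,N(f^n)\}^{1/n}\rfloor$, whose upper limit is $N^\infty(f)$.

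Conversely, let $x=\limsup q_i$. After truncating, we may assume that all $q_{i,s}$ lie in $[1,C]$ for an integer $C\geq x$. Fix a computable bijection $n\leftrightarrow(i,s)$. Put $a_n=2+\lfloor q_{i,s}^n\rfloor$ if $s$ is the first index from which $q_{i,1},q_{i,2},\dots$ is constant, and $a_n=2$ otherwise. The set of $n$ in the second case is recursively enumerable, so (B) holds. Conditions (A) and (C) are clear. For each $i$ the first case occurs exactly once, and then $q_i^n\leq a_n\leq3q_i^n$. So $\limsup a_n^{1/n}=x$, and Theorem~\ref{main} applies.
\end{proof}

\appendix
\section*{Appendix}

We prove Lemma~\ref{fusion}. The required conjugacies are easily imposed by infinitely many relators. We will cut these relators into pieces which form finitely many families, each of which is permuted by automorphisms of a suitable subgroup. Making these automorphisms inner leaves one relator per family. The use of stable letters to shift an infinite family of relators is classical (see \cite{higman, baumslag}), and ascending HNN extensions were recently used to improve higher finiteness properties in \cite{bm}. Our task is to do this without losing asphericity or creating further conjugacies.

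\stepb{Step 1.} Parametrising $\PP$ by a free group.

\medskip
For $l\in\Z^{2r}$, consider the commutator $w(l)=[e^l\,b\,(e^l)^{-1},c]$ in the letters $e_1,\dots,e_{2r},b,c$. The group
\[ Q_0=\langle e_1,\dots,e_{2r},b,c\mid w(l),\ l\in\PP\rangle\]
is an HNN extension of a free group, with stable letter $c$. The elements $e^lb(e^l)^{-1}$, $l\in\Z^{2r}$, form a basis of a free subgroup. So Britton's lemma shows that $w(l)=1$ in $Q_0$ if and only if $l\in\PP$.

Higman's theorem \cite{higman} says that a finitely generated group with a recursively enumerable set of relators embeds in a finitely presented group. Embed $Q_0$ in a finitely presented group $Q$, and write $Q$ as a quotient of a free group $F$ with a finite basis containing $e_1,\dots,e_{2r},b,c$. Following Mihailova \cite{mihailova}, consider
\[ F\times_QF=\{(x,x')\in F\times F\mid x=x'\text{ in }Q\}.\]
This group is finitely generated, namely by the pairs $(x,x)$ with $x$ in the basis and the pairs $(1,\rho)$ with $\rho$ a defining relator. Hence there are a finitely generated free group $\Phi$ and an epimorphism
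\[ \Phi\to\Z^r\times\Z^r\times(F\times_QF):\ \om\mapsto\big(m(\om),m'(\om),(\mu(\om),\mu'(\om))\big).\]
Let $\bar F$ be a second copy of $F$, and put
\[ \zeta(\om)=w\big(m(\om),m'(\om)\big)^{-1}\,\mu(\om)\,\overline{\mu'(\om)}\ \in F\ast\bar F.\]
Then $\zeta(\om)=1$ if and only if $(\mu(\om),\mu'(\om))=(w(m(\om),m'(\om)),1)$. As $(w(l),1)\in F\times_QF$ exactly when $l\in\PP$, we obtain
\begin{equation}\label{param}
\PP=\{(m(\om),m'(\om))\mid \om\in\Phi,\ \zeta(\om)=1\}.
\end{equation}

In the torsion free group $\Delta=\Gamma\ast F\ast\bar F$, define
\[ u(\om)=t^{m(\om)}\zeta(\om),\qquad v(\om)=t^{m'(\om)}\zeta(\om).\]
If $\zeta(\om)\neq1$, the projection to $F\ast\bar F$ shows that no nonzero power of $u(\om)$ or $v(\om)$ is conjugate into $\Gamma$. Together with \eqref{param} and the hypothesis on $\PP$, this shows that $u(\om)$ and $v(\om)$ are nontrivial for all $\om$. So
\[ G_1=\langle\Delta,\ c_\om\mid c_\om u(\om)c_\om^{-1}=v(\om),\ \om\in\Phi\rangle\]
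is a multiple HNN extension of $\Delta$ over infinite cyclic groups. A sequence of moves as in (G2) which starts at a nontrivial element of $\Gamma$ stays in the $\Delta$-conjugates of $\Gamma$, and only uses edges with $\zeta(\om)=1$. By \eqref{param}, \emph{conjugacy in $G_1$ restricts to $\approx$ on $\Gamma$.}

Let $Y_\Delta$ be the wedge of $Y_0$ and finitely many circles, with fundamental group $\Delta$. We call a presentation over $\Delta$ \emph{aspherical} if attaching a $1$-cell to $Y_\Delta$ for each new generator and a $2$-cell for each relator gives an aspherical complex. By (G1), the presentation of $G_1$ is aspherical. Asphericity is preserved when we add free generators. It is also unaffected when we introduce or eliminate generators by relations which express them in the remaining ones, since this does not change the homotopy type.

Finally, writing out $t^{m(\om)}$, $t^{m'(\om)}$ and $\zeta(\om)$ gives factorisations
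\[ u(\om)=u_1(\om)\cdots u_p(\om),\qquad v(\om)=v_1(\om)\cdots v_p(\om),\]
with $p\geq2$ independent of $\om$. Each of the maps $u_i,v_i:\Phi\to\Delta$ is constant or a homomorphism, and takes its values in a finitely generated free subgroup of $\Delta$, namely in $F\ast\bar F$ or in some $\langle t_j\rangle$.

\stepb{Step 2.} Cutting the relators into pieces.

\medskip
Let $G_2$ be the group presented over $\Delta$ by generators $x_{i,\om},y_{i,\om},z_{i,\om}$, where $i\in\Z/p$ and $\om\in\Phi$, and relators
\begin{equation}\label{rel}
x_{i,\om}\,u_i(\om)\,x_{i+1,\om}^{-1}\,z_{i,\om}^{-1},\qquad y_{i,\om}\,v_i(\om)\,y_{i+1,\om}^{-1}\,z_{i,\om}^{-1}.
\end{equation}
Eliminate the $z_{i,\om}$, and replace $y_{i,\om}$ by $c_{i,\om}=y_{i,\om}^{-1}x_{i,\om}$. The remaining relations are $c_{i,\om}u_i(\om)=v_i(\om)c_{i+1,\om}$. Eliminating $c_{2,\om},\dots,c_{p,\om}$ leaves exactly the relations of $G_1$, with $c_\om=c_{1,\om}$. We could equally have replaced $x_{i,\om}$ by $c_{i,\om}$. So the presentation \eqref{rel} is aspherical, and
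\begin{equation}\label{free}
G_2=G_1\ast F_x=G_1\ast F_y,
\end{equation}
where $F_x$ is free on all $x_{i,\om}$ and $F_y$ is free on all $y_{i,\om}$.

For each of the $3p$ symbols $\xi\in\{x_i,y_i,z_i\}$, let $\Theta_\xi\leq G_2$ be generated by the $\xi_\om$, $\om\in\Phi$. The retraction $G_2\to F_x$ which kills $G_1$ kills all $c_{i,\om}$. So it sends $y_{i,\om}$ to $x_{i,\om}$ and $z_{i,\om}$ to $x_{i,\om}x_{i+1,\om}^{-1}$. For fixed $\xi$, the images of the $\xi_\om$ thus form a basis of a free subgroup. Hence $\Theta_\xi$ is free on the $\xi_\om$, and no nontrivial element of $G_1$ is conjugate in $G_2$ into $\Theta_\xi$.

\stepb{Step 3.} Passing to finitely many generators.

\medskip
In the finitely generated free group $\Phi\ast\langle s\rangle\ast\langle q\rangle$, the elements $\om s\om^{-1}q$, $\om\in\Phi$, form a basis of a free subgroup, as one sees by killing $q$. For each symbol $\xi$, take a separate copy $C_\xi=\Phi_\xi\ast\langle s_\xi\rangle\ast\langle q_\xi\rangle$ of this group. Let $G_3$ be obtained by amalgamating $G_2$ with each $C_\xi$ along $\Theta_\xi$, via
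\begin{equation}\label{subst}
\xi_\om=\om\, s_\xi\,\om^{-1}q_\xi\qquad(\text{with $\om$ read in }\Phi_\xi).
\end{equation}
By (G1), the relations \eqref{rel} and \eqref{subst} form an aspherical presentation. We use \eqref{subst} to eliminate the $\xi_\om$. This gives an aspherical complex $X$ with fundamental group $G_3$. It consists of a finite complex $Z$, which is the wedge of $Y_0$ and finitely many circles, together with the $2$-cells for the relators \eqref{rel}.

By the last sentence of Step 2, a nontrivial $\gamma\in\Gamma$ fixes only one vertex of the Bass--Serre tree of $G_3$, the one with stabiliser $G_2$. Therefore:
\begin{equation}\tag{$\ast$}
\text{if $g\in G_3$, $1\neq\gamma\in\Gamma$ and $g\gamma g^{-1}\in G_2$, then $g\in G_2$.}
\end{equation}
As $G_1$ is a retract of $G_2$, it follows that conjugacy in $G_3$ still restricts to $\approx$ on $\Gamma$.

\stepb{Step 4.} The symmetries of one family of relators.

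\medskip
The relators \eqref{rel} form $2p$ families $(R_{a,\om})_{\om\in\Phi}$, $a=1,\dots,2p$. We treat the family
\[ R_{a,\om}=x_{i,\om}\,u_i(\om)\,x_{i+1,\om}^{-1}\,z_{i,\om}^{-1}.\]
The families with $y$ and $v$ are treated in the same way, using the second decomposition in \eqref{free}.

Let $\Delta_a\leq\Delta$ be a finitely generated free group containing the values of $u_i$. By \eqref{free}, the subgroup $H_a^0\leq G_2$ generated by $\Delta_a$, $\Theta_{x_i}$ and $\Theta_{x_{i+1}}$ is their free product. It contains $\Theta_{z_i}$, and it has the presentation
\[ H_a^0=\langle\Delta_a,\ x_{i,\om},\,x_{i+1,\om},\,z_{i,\om}\mid R_{a,\om},\ \om\in\Phi\rangle,\]
whose $2$-complex is homotopy equivalent to a graph. Amalgamate $H_a^0$ with $C_{x_i}$, $C_{x_{i+1}}$ and $C_{z_i}$ via \eqref{subst}. By (G3), the resulting group $H_a$ is a subgroup of $G_3$. As in Step 3, we find that
\[ H_a=\langle\,\Delta_a\ast C_{x_i}\ast C_{x_{i+1}}\ast C_{z_i}\mid R_{a,\om},\ \om\in\Phi\,\rangle,\]
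and that the $2$-complex $X_a$ of this presentation is aspherical. Its $1$-skeleton $Z_a$ is a finite wedge of circles.

Fix a basis of $\Phi$ and let $\eta$ be an element of it. There is $\delta\in\Delta_a$ with $u_i(\om\eta)=u_i(\om)\delta$ for all $\om$: take $\delta=1$ if $u_i$ is constant, and $\delta=u_i(\eta)$ otherwise. Define an automorphism $\sigma_{a,\eta}$ of the free group $\pi_1(Z_a)$ by
\[ s_\xi\mapsto\eta\, s_\xi\,\eta^{-1}\quad(\xi=x_i,x_{i+1},z_i),\qquad q_{x_{i+1}}\mapsto q_{x_{i+1}}\delta^{-1},\]
where $\eta$ is read in $\Phi_\xi$ and all other generators are fixed. By \eqref{subst}, it acts as
\[ x_{i,\om}\mapsto x_{i,\om\eta},\qquad x_{i+1,\om}\mapsto x_{i+1,\om\eta}\,\delta^{-1},\qquad z_{i,\om}\mapsto z_{i,\om\eta}.\]
Consequently,
\begin{equation}\label{shift}
\sigma_{a,\eta}(R_{a,\om})=R_{a,\om\eta}\quad\text{in }\pi_1(Z_a).
\end{equation}
So $\sigma_{a,\eta}$ permutes the relators, and induces an automorphism of $H_a$ which fixes $\Delta_a$ pointwise.

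\stepi{Observation. If $h\in H_a$ is conjugate in $G_3$ to a nontrivial $\gamma\in\Gamma$, then $\sigma_{a,\eta}^{\pm1}(h)$ is conjugate to $h$ in $H_a$.}

\medskip
Indeed, $h$ fixes exactly one vertex of the Bass--Serre tree of $G_3$, and this vertex is of type $G_2$. The subtree belonging to $H_a$ is $h$-invariant, so it contains that vertex. After conjugating in $H_a$, we may therefore assume that $h\in H_a^0$. By ($\ast$), $h$ is conjugate to $\gamma\in G_1$ inside $G_2=G_1\ast F_x$. Now $H_a^0$ is the free product of $\Delta_a\leq G_1$ and a subgroup of $F_x$, so its cyclically reduced words are cyclically reduced in $G_2$. Hence $h$ is conjugate in $H_a^0$ to an element of $\Delta_a$. As $\sigma_{a,\eta}$ fixes this element, the observation follows.

\stepb{Step 5.} Passing to finitely many relators.

\medskip
Let $K$ be the multiple HNN extension of $G_3$ with one stable letter for each of the finitely many pairs $(a,\eta)$, acting on $H_a$ as $\sigma_{a,\eta}$. Then $\Gamma$ embeds in $K$. By the observation, a sequence of moves as in (G2) which starts at $\gamma\in\Gamma$ never leaves the $G_3$-conjugacy class of $\gamma$. So conjugacy in $K$ restricts to $\approx$ on $\Gamma$. It remains to find the complex $Y$, with $\pi_1(Y)=K$.

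Write $D_{a,\om}$ for the $2$-cell of $X$ belonging to $R_{a,\om}$. The inclusion $H_a\to G_3$ is induced by a map $X_a\to X$ which sends $Z_a$ into $Z$ and is defined on the $2$-cell with label $\om$ as follows: an outer annulus is mapped into $Z$ by a homotopy of attaching maps, and the inner disc is mapped by the characteristic map of $D_{a,\om}$. By \eqref{shift}, the composition of $\sigma_{a,\eta}$ with this inclusion is induced by a map of the same kind, with $D_{a,\om\eta}$ in place of $D_{a,\om}$. For each pair $(a,\eta)$, attach a cylinder $X_a\times[0,1]$ to $X$ by these two maps. By (G1), the resulting complex $\hat X$ is aspherical, with fundamental group $K$.

Let $\hat Z\subseteq\hat X$ be the union of $Z$ and the cylinders $Z_a\times[0,1]$. It is obtained from $Y_0$ by attaching finitely many $1$-cells and $2$-cells. The other cells of $\hat X$ are the $2$-cells $D_{a,\om}$ and one $3$-cell for each triple $(a,\om,\eta)$. The boundary of this $3$-cell covers $D_{a,\om}$ once and $D_{a,\om\eta}$ once, by their characteristic maps, and otherwise lies in $\hat Z$.

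For fixed $a$, these $2$-cells and $3$-cells are thus the vertices and edges of the Cayley graph of $\Phi$, which is a tree. Put
\[ Y=\hat Z\cup\bigcup_{a=1}^{2p}D_{a,1}.\]
Match each $D_{a,\om}$ with $\om\neq1$ to the $3$-cell given by the first edge of the geodesic from $\om$ to $1$. This uses every cell of $\hat X$ outside $Y$ exactly once. If we add the matched pairs to $Y$ in order of the word length of $\om$, each pair is an elementary expansion with free face $D_{a,\om}$. So $\hat X$ is an increasing union of subcomplexes which deformation retract onto $Y$, and $Y\to\hat X$ is a homotopy equivalence. Hence $Y$ is aspherical with fundamental group $K$, which concludes the proof of Lemma~\ref{fusion}. \hfill\qedsymbol

\end{document}
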